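\documentclass[11pt]{article}
\usepackage[left=1.25in,right=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\PA}{\mathscr{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}

\title{\textbf{A Short Proof of the\\ Noncommutative Uncertainty Principles}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textit{Keywords:} Uncertainty principle, subfactor, planar algebra, biprojection, exchange relation.

\noindent\textbf{MR Subject Classification:} 46L37, 43A30, 94A15.

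\begin{abstract}
Jiang, Liu and Wu established the Hirschman-Beckner and Donoho-Stark uncertainty principles for irreducible subfactor planar algebras, and identified the minimizers with the bi-shifts of biprojections. We give a short, self-contained proof of their three main theorems. The inequalities follow from one trace computation in the $(2n-1)$-box space and the operator monotonicity of the logarithm. Equality in that computation forces the two support projections of a minimizer to commute, and the biprojection is read off from this commutation. No interpolation, complex analysis or convolution inequality is used.
\end{abstract}

\section{Introduction}

An uncertainty principle limits how far a function and its Fourier transform can be concentrated at the same time. Heisenberg's inequality measures concentration by the variance. Hirschman \cite{Hir} and Beckner \cite{Bec} used the entropy, and Donoho and Stark \cite{DS} the size of the support. On a finite abelian group the last two principles have the same minimizers, namely the multiples of translated characters of subgroups \cite{DS,OP}.

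A finite index subfactor has its own Fourier transform, a rotation in its planar algebra \cite{Jon}. Subgroups are replaced by the biprojections of Bisch \cite{Bis}. In \cite{JLW}, Jiang, Liu and Wu extended both principles, with their minimizers, to this setting. Their proof has three stages. Wenzl's formula and noncommutative interpolation give a Hausdorff-Young inequality, whose derivative is the entropic principle. Hopf's maximum principle shows that a minimizer and its transform are multiples of partial isometries. Finally, a ``square relation'', proved with the local relation and Young's inequality, produces the biprojection.

Later treatments mostly keep this route. Liu and Wu \cite{LW} follow its three stages for unimodular Kac algebras, and interpolation again gives the entropic principle in \cite{BGS,BGPS}. For the inequalities alone there are shorter arguments. The support principle follows quickly from an $L^1$--$L^\infty$ bound \cite{WW,HLW}. For unimodular quantum groups, Crann and Kalantar \cite{CK}, following Frank and Lieb \cite{FL}, derive the entropic principle from the Golden-Thompson inequality and the Gibbs variational principle. We know of no proof of the classification of minimizers that avoids the last two stages of \cite{JLW}.

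Here all three stages are replaced by one estimate, which is an instance of Pythagoras' theorem, and by its equality case. Beyond the axioms of a subfactor planar algebra and linear algebra, we need only Jensen's inequality and the operator monotonicity of the logarithm. No result of \cite{JLW} is used.

Section 2 states the theorems and outlines the method. Section 3 fixes the graphical conventions, and Section 4 proves three elementary inequalities. The uncertainty principles are derived in Section 5 and their minimizers are determined in Section 6. Section 7 gives the principles for $n$-boxes.

\section{Overview}

Throughout, $\PA$ is an irreducible subfactor planar algebra with loop value $\delta$. We write $\tr$ for the unnormalized Markov trace on each $\PA_{n,\pm}$, $\F$ for the Fourier transform, and $\R(x)$ for the range projection of $x$. Put
$$\|x\|_p=\tr(|x|^p)^{1/p},\qquad \Sp(x)=\tr(\R(x)),\qquad H(|x|^2)=-\tr(|x|^2\log|x|^2),$$
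and let $\|x\|_\infty$ be the operator norm. The following are the three Main Theorems of \cite{JLW}.

\begin{main}[see Theorem \ref{thm:up}]\label{main1}
Every nonzero $2$-box $x$ satisfies
$$H(|x|^2)+H(|\F(x)|^2)\geq \|x\|_2^2\,(2\log\delta-4\log\|x\|_2),\qquad \Sp(x)\Sp(\F(x))\geq\delta^2 .$$
\end{main}

\begin{main}[see Theorems \ref{thm:min1} and \ref{thm:min2}]\label{main2}
For a nonzero $2$-box $x$, the following are equivalent:
\begin{itemize}
\item[(1)] $\Sp(x)\Sp(\F(x))=\delta^2$;
\item[(2)] $H(|x|^2)+H(|\F(x)|^2)=\|x\|_2^2\,(2\log\delta-4\log\|x\|_2)$;
\item[(3)] $x$ is an extremal bi-partial isometry;
\item[(3$'$)] $x$ is a multiple of a partial isometry and $\F^{-1}(x)$ is extremal;
\item[(4)] $x$ is a bi-shift of a biprojection.
\end{itemize}
\end{main}

The terms in (3), (3$'$) and (4) are recalled in Definitions \ref{def:ext} and \ref{def:shift}.

\begin{main}[see Section \ref{sec:n}]\label{main3}
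Every nonzero $n$-box $x$ satisfies
$$\sum_{k=0}^{n-1}H(|\F^k(x)|^2)\geq\|x\|_2^2\,(n\log\delta-2n\log\|x\|_2),\qquad \prod_{k=0}^{n-1}\Sp(\F^k(x))\geq\delta^n .$$
\end{main}

\begin{remark}
We have corrected two slips of normalization in the arXiv text of \cite{JLW}. It prints the factor $\|x\|_2$ in place of $\|x\|_2^2$. The two agree when $\|x\|_2=1$, but the unsquared bound fails for $te_1$, where $e_1$ is the Jones projection and $0<t<1$. The square is what the computation in \cite{JLW} gives, and it appears in the restatement in \cite[\S2.3]{HJLW}. Also, the words ``a multiple of'' are needed in (3$'$), because the other conditions are invariant under scaling.
\end{remark}

We also recover the theorem of \cite{JLW} that a minimizer is determined by its two supports (Corollary \ref{cor:unique}). The Hausdorff-Young and Young inequalities and the reducible case are separate results of that paper, and are not treated here.

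The method is as follows. Multiplying an $n$-box $x$ on the right, and multiplying $\F^{-1}(x)$ on the left, act on two sets of $n$ legs of $x$. These sets share exactly one leg and miss exactly one leg. Irreducibility at those two legs gives
$$\|b\,\F^{-1}(xa)\|_2\leq\delta^{-1}\|a\|_2\|b\|_2\|x\|_2 .$$
Taking operator logarithms turns this into the entropic principle. For a minimizing $2$-box, the equality case says that its two support projections commute in the $3$-box space. This commutation passes to a left ideal of $2$-boxes, and the biprojection is found in that ideal.

Several ingredients have precedents. Computing the Hilbert-Schmidt norm of the product of a time-limiting and a band-limiting operator is the method of Donoho and Stark \cite{DS}; see \cite{AR} for compact groups. Applying it to the two densities of a state, in order to bound entropies, is the idea of \cite{FL,CK}, which are the closest precedents for Section 5. Entropy inequalities are derived from the monotonicity of the logarithm in \cite{CCYZ,LKH}, and we claim no novelty for Lemma \ref{lem:log}. Projections like our $E_z$ occur in Wenzl's formula as used in \cite{JLW}. The commutation in Section 6 is a form of Bisch's exchange relation \cite{Bis}, and related $3$-box identities appear in \cite[\S3]{Block}. What we add is the single estimate for all $n$, the rank argument for entropic equality, and the passage from commuting supports to bi-shifts.

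\section{Preliminaries}

\subsection{Planar algebras}

See \cite{Jon} for subfactor planar algebras. Each $\PA_{n,\pm}$ is a finite dimensional C$^*$-algebra with faithful trace $\tr$, and a Hilbert space with $\langle x,y\rangle=\tr(xy^*)$. Closed diagrams are invariant under spherical isotopy. Irreducibility means that $\dim\PA_{1,\pm}=1$.

An $n$-box has top legs $t_1,\dots,t_n$ and bottom legs $s_1,\dots,s_n$, numbered from the left, and its marked interval is on the left. In $xy$ the box $y$ is on top of $x$, and in $x\otimes y$ it is to the right of $x$. The adjoint reflects top and bottom, and $1_k$ denotes $k$ vertical strings. The same notation applies to boxes with different numbers of top and bottom legs. Shadings are determined by the context.

The Fourier transform $\F:\PA_{n,\pm}\to\PA_{n,\mp}$ is the clockwise rotation by one click. It is unitary, by sphericality. We write
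$$\widehat{x}=\F^{-1}(x).$$
Thus the bottom legs of $\widehat x$ are the legs $t_1,s_1,\dots,s_{n-1}$ of $x$, and $\F(x^*)=\widehat{x}^{\,*}$. The rotation by $180^\circ$, written $\overline{x}=\F^n(x)$, is a trace-preserving $*$-anti-isomorphism. Hence $x$, $x^*$ and $\overline x$ have the same $p$-norms, the same $\Sp$ and the same entropy.

Irreducibility enters only through the following rule.
\begin{equation}\label{eq:close}
\text{Closing all strings of an $n$-box $c$ but an outermost one gives } \delta^{-1}\tr(c)\,1_1 .
\end{equation}
Indeed the result is a multiple of $1_1$, its trace is $\tr(c)$ by sphericality, and $\tr(1_1)=\delta$.

For $2$-boxes the coproduct is $u*v=\F(\widehat u\,\widehat v)$. It is drawn with $u$ to the left of $v$ and their adjacent legs joined. From the definition, the identity $\F(u)=\overline{\widehat u}$, and \eqref{eq:close}, we get
\begin{equation}\label{eq:coprod}
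\F(uv)=\F(u)*\F(v),\qquad \F(u*v)=\F(v)\F(u),\qquad u*1=\delta^{-1}\tr(u)\,1 .
\end{equation}

Finally, $\Sp(y)$ is a positively weighted sum of the ranks of the matrix blocks of $y$. Therefore
\begin{equation}\label{eq:rank}
\Sp(uyv)\leq\Sp(y),\qquad \|y\|_2^2\leq\|y\|_\infty^2\,\Sp(y).
\end{equation}
We write $y^+$ for the generalized inverse, so that $yy^+=\R(y)$ and $y^+y=\R(y^*)$.

\subsection{Bending the legs}

For an $n$-box $x$, let $W_x$ be obtained by bending $s_1,\dots,s_{n-1}$ upwards around the left side of $x$. It has one bottom leg, $s_n$, and $2n-1$ top legs,
$$s_{n-1},\dots,s_1,t_1,\dots,t_n .$$
The map $x\mapsto W_x$ is linear and injective. For $a\in\PA_{n,\pm}$ and $b\in\PA_{n,\mp}$, define the $(2n-1)$-boxes
$$\rho(a)=1_{n-1}\otimes a,\qquad \lambda(b)=\overline{b}\otimes 1_{n-1}.$$
Then $\rho$ is a $*$-homomorphism and $\lambda$ is a $*$-anti-homomorphism. The boxes $a$ and $\overline b$ share only the middle string.

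\begin{lemma}\label{lem:W}
For $x,y,a\in\PA_{n,\pm}$ and $b\in\PA_{n,\mp}$,
\begin{itemize}
\item[(i)] $W_x\rho(a)=W_{xa}$ and $W_x\lambda(b)=W_{\F(b\widehat x)}$;
\item[(ii)] $W_xW_y^*=\delta^{-1}\langle x,y\rangle\,1_1$;
\item[(iii)] $\tr(\rho(a)\lambda(b))=\delta^{-1}\tr(a)\tr(b)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The last $n$ top legs of $W_x$ are the top legs of $x$. The first $n$ are the bottom legs of $\widehat x$, turned through $180^\circ$. So attaching $\overline b$ above them is the same as attaching $b$ below $\widehat x$.

(ii) The left side is $xy^*$ with its first $n-1$ strings closed on the left. Apply \eqref{eq:close}.

(iii) By sphericality we may close the first $n-1$ strings on the left and the others on the right. The first $n-1$ meet only $\overline b$, so \eqref{eq:close} replaces $\overline b$ by $\delta^{-1}\tr(b)1_1$. The remaining diagram is $\tr(a)$.
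\end{proof}

For a unit vector $z\in\PA_{n,\pm}$, put
$$E_z=\delta\,W_z^*W_z .$$
By (ii), $E_z$ is a projection, $W_zE_z=W_z$, and $\tr(E_z)=\delta\tr(W_zW_z^*)=\delta$.

\section{Inequalities}

The first inequality is the only one that involves the planar structure.

\begin{proposition}\label{prop:key}
Let $z,a\in\PA_{n,\pm}$ and $b\in\PA_{n,\mp}$, with $\|z\|_2=1$, and put $T=\rho(a)\lambda(b)$. Then
$$\|b\,\widehat{za}\|_2\leq\delta^{-1}\|a\|_2\|b\|_2,$$
with equality if and only if $T=E_zT$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:W}(iii),
\begin{equation}\label{eq:T}
\|T\|_2^2=\tr\big(\rho(a^*a)\lambda(b^*b)\big)=\delta^{-1}\|a\|_2^2\|b\|_2^2 .
\end{equation}
By Lemma \ref{lem:W}(i), $W_zT=W_y$ with $y=\F(b\,\widehat{za})$. Hence, by Lemma \ref{lem:W}(ii),
$$\|b\,\widehat{za}\|_2^2=\tr(W_yW_y^*)=\tr(T^*W_z^*W_zT)=\delta^{-1}\|E_zT\|_2^2 .$$
Both assertions now follow from $\|T\|_2^2=\|E_zT\|_2^2+\|T-E_zT\|_2^2$.
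\end{proof}

We use L\"owner's theorem that $0<X\leq Y$ implies $\log X\leq\log Y$ for matrices \cite[Chapter V]{Bha}. It holds because inversion reverses order and $\log X=\int_0^\infty\big((1+t)^{-1}-(X+t)^{-1}\big)\,dt$. For a singular positive matrix we let $\log$ vanish on the kernel.

\begin{lemma}\label{lem:log}
Let $X,Y\geq0$ act on a finite dimensional Hilbert space, and let $\xi$ be a unit vector in the ranges of both. Then
$$\exp\langle(\log X+\log Y)\xi,\xi\rangle\leq\|YX\| .$$
\end{lemma}

\begin{proof}
Suppose that $X$ and $Y$ are invertible, and put $c=\|YX\|$. Then $XY^2X\leq c^2$, so $Y^2\leq c^2X^{-2}$, and hence $\log Y\leq\log c-\log X$. In general, apply this to $X+\varepsilon$ and $Y+\varepsilon$ and let $\varepsilon\downarrow0$. The left side converges to the stated value because $\xi$ is orthogonal to both kernels.
\end{proof}

\begin{lemma}\label{lem:jensen}
If $\|y\|_2=1$, then
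$$H(|y|^2)\leq2\log\|y\|_1\leq\log\Sp(y).$$
The second inequality is an equality if and only if $y$ is a multiple of a partial isometry. In that case $\|y\|_1\|y\|_\infty=1$.
\end{lemma}

\begin{proof}
Let $|y|=\sum_j\mu_jp_j$ be the spectral decomposition, with $\mu_j>0$. The weights $w_j=\mu_j^2\tr(p_j)$ have sum $1$, so Jensen's inequality gives
$$H(|y|^2)=2\sum_jw_j\log\mu_j^{-1}\leq2\log\sum_jw_j\mu_j^{-1}=2\log\|y\|_1 .$$
By Cauchy-Schwarz, $\|y\|_1=\langle|y|,\R(|y|)\rangle\leq\Sp(y)^{1/2}$. Equality means that $|y|$ is a multiple of a projection, and then $\|y\|_1\|y\|_\infty=\|y\|_2^2=1$.
\end{proof}

\section{Noncommutative Uncertainty Principles}

Both principles, and the fact that they have the same minimizers, are contained in one chain of inequalities.

\begin{theorem}\label{thm:up}
Let $x\in\PA_{n,\pm}$ with $\|x\|_2=1$. Then
\begin{equation}\label{eq:chain}
2\log\delta\;\leq\; H(|x|^2)+H(|\widehat x|^2)\;\leq\;2\log\big(\|x\|_1\|\widehat x\|_1\big)\;\leq\;\log\big(\Sp(x)\Sp(\widehat x)\big).
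\end{equation}
If the first inequality is an equality, then so are the other two.
\end{theorem}

\begin{proof}
The last two inequalities are Lemma \ref{lem:jensen}. For the first, put $a=(x^*x)^{1/2}$ and $b=(\widehat x\,\widehat x^{\,*})^{1/2}$, so that $\|a\|_2=\|b\|_2=1$. Define positive operators on the Hilbert space $\PA_{n,\pm}$ by
$$Xz=za,\qquad Yz=\F(b\,\widehat z).$$
The vector $x$ lies in both ranges, and
$$\langle(\log X)x,x\rangle=\tr(a^2\log a)=-\tfrac12H(|x|^2),\qquad
\langle(\log Y)x,x\rangle=\tr(b^2\log b)=-\tfrac12H(|\widehat x|^2).$$
Since $\|YXz\|_2=\|b\,\widehat{za}\|_2$, Lemma \ref{lem:log} and Proposition \ref{prop:key} give
$$\exp\Big(-\tfrac12\big(H(|x|^2)+H(|\widehat x|^2)\big)\Big)\leq\|YX\|\leq\delta^{-1}.$$
This proves \eqref{eq:chain}.

Suppose that the first inequality is an equality. Then $\|YX\|=\delta^{-1}$, and this norm is attained at some unit vector $z$. By Proposition \ref{prop:key}, the box $T=\rho(a)\lambda(b)$ equals $E_zT$, so $\Sp(T)\leq\tr(E_z)=\delta$. Put $g=\R(a)$ and $h=\R(b)$. The box
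$$\rho(g)\lambda(h)=\rho(a^+)\,T\,\lambda(b^+)$$
is a product of two projections, so it has norm at most $1$. By \eqref{eq:T} and \eqref{eq:rank},
$$\delta^{-1}\tr(g)\tr(h)=\|\rho(g)\lambda(h)\|_2^2\leq\Sp\big(\rho(g)\lambda(h)\big)\leq\Sp(T)\leq\delta .$$
Thus $\Sp(x)\Sp(\widehat x)=\tr(g)\tr(h)\leq\delta^2$, and the two ends of \eqref{eq:chain} agree.
\end{proof}

For $t>0$ and $\|y\|_2=1$ we have
\begin{equation}\label{eq:scale}
H(|ty|^2)=t^2\big(H(|y|^2)-2\log t\big),\qquad \Sp(ty)=\Sp(y).
\end{equation}
For a $2$-box, $\F(x)=\overline{\widehat x}$ has the same norms, the same $\Sp$ and the same entropy as $\widehat x$. So Theorem \ref{thm:up} and \eqref{eq:scale} prove Main Theorem \ref{main1}.

\section{Minimizers for Noncommutative Uncertainty Principles}

In this section $n=2$, and the labels (1)--(4) refer to Main Theorem \ref{main2}. The definitions are those of \cite{JLW}.

\begin{definition}\label{def:ext}
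A $2$-box $x$ is extremal when $\|\F(x)\|_\infty=\|x\|_1/\delta$. A nonzero $x$ is an extremal bi-partial isometry when both $x$ and $\F(x)$ are extremal and are multiples of partial isometries.
\end{definition}

\begin{theorem}\label{thm:min1}
Conditions {\rm(1), (2), (3)} and {\rm(3$'$)} are equivalent.
\end{theorem}

\begin{proof}
By \eqref{eq:scale} we may assume $\|x\|_2=1$. Since $\F(x)=\overline{\widehat x}$ and $\F^2(x)=\overline x$, extremality of $\F(x)$ and extremality of $\widehat x$ both mean $\|x\|_\infty=\|\widehat x\|_1/\delta$. In particular (3) implies (3$'$).

(3$'$)$\Rightarrow$(2). Lemma \ref{lem:jensen} gives $\|x\|_1\|\widehat x\|_1=\delta\|x\|_1\|x\|_\infty=\delta$. Now use \eqref{eq:chain}.

(2)$\Rightarrow$(1). This is the last assertion of Theorem \ref{thm:up}.

(1)$\Rightarrow$(3). All terms of \eqref{eq:chain} are equal. So $\|x\|_1\|\widehat x\|_1=\delta$, and by Lemma \ref{lem:jensen} both $x$ and $\widehat x$ are multiples of partial isometries. Hence
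$$\|\widehat x\|_\infty=\frac1{\|\widehat x\|_1}=\frac{\|x\|_1}{\delta},\qquad \|x\|_\infty=\frac1{\|x\|_1}=\frac{\|\widehat x\|_1}{\delta}.$$
These say that $x$ and $\F(x)$ are extremal.
\end{proof}

We turn to condition (4).

\begin{definition}\label{def:shift}
A biprojection is a nonzero projection $B\in\PA_{2,\pm}$ whose Fourier transform is a multiple of a projection $\widetilde B$. A right shift of $B$ is a projection $g$ with
$$\tr(g)=\tr(B),\qquad B*g=\delta^{-1}\tr(B)\,g .$$
A bi-shift of $B$ is a nonzero $2$-box $\F(h)*(yg)$, where $g$ is a right shift of $B$, $h$ is a right shift of $\widetilde B$, and $y\in\PA_{2,\pm}$.
\end{definition}

Let $B$ be a biprojection and put $\beta=\tr(B)/\delta$. Then $\widehat B=\F(B)^*$ is a multiple of $\widetilde B$. The identity $B*1=\beta1$ reads $\widehat B\,\widehat 1=\beta\,\widehat 1$, so this multiple is $\beta$. Using $\|\widehat B\|_2=\|B\|_2$, we obtain
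\begin{equation}\label{eq:bip}
\widehat B=\beta\widetilde B,\qquad \F(\widetilde B)=\beta^{-1}B,\qquad \tr(B)\tr(\widetilde B)=\delta^2 .
\end{equation}
In particular $\widetilde B$ is a biprojection and $\tr(\widetilde B)/\delta=\beta^{-1}$. Apply $\F^{-1}$ to the equation $B*g=\beta g$, and $\F$ to the equation $\widetilde B*h=\beta^{-1}h$. We find that projections $g$ and $h$ are right shifts of $B$ and $\widetilde B$, respectively, exactly when
\begin{equation}\label{eq:shift}
\tr(g)=\tr(B),\qquad \widetilde B\,\widehat g=\widehat g,\qquad \tr(h)=\tr(\widetilde B),\qquad \F(h)B=\F(h).
\end{equation}

The classification rests on two facts. The first is the equality case of Proposition \ref{prop:key} for projections.

\begin{proposition}\label{prop:commute}
Let $g\in\PA_{2,\pm}$ and $h\in\PA_{2,\mp}$ be projections with $\tr(g)\tr(h)=\delta^2$. If a unit vector $x$ satisfies $xg=x$ and $h\widehat x=\widehat x$, then
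$$\rho(g)\lambda(h)=E_x=\lambda(h)\rho(g).$$
\end{proposition}

\begin{proof}
Put $T=\rho(g)\lambda(h)$. We have $\|h\,\widehat{xg}\|_2=1=\delta^{-1}\|g\|_2\|h\|_2$, so $T=E_xT$ by Proposition \ref{prop:key}. Also $W_xT=W_x$ by Lemma \ref{lem:W}(i). Therefore $T=\delta W_x^*W_xT=E_x$. Taking adjoints gives the second equality.
\end{proof}

The second fact is an isotopy. For a projection $g\in\PA_{2,\pm}$, let
$$I_g=\{u\in\PA_{2,\pm}:\ \lambda(\widehat u)\text{ commutes with }\rho(g)\}.$$
Note that $\lambda(\widehat u)=\F(u)\otimes1_1$.

\begin{lemma}\label{lem:ideal}
The subspace $I_g$ is a left ideal of $\PA_{2,\pm}$. If $u\in I_g$, then
$$u*(zg)=(u*z)g\qquad\text{for all }z\in\PA_{2,\pm}.$$
\end{lemma}

\begin{proof}
For a $2$-box $c$ and a $3$-box $Z$, form a $3$-box $c*Z$ as in the coproduct: place $c$ to the left of $Z$, and join the two right legs of $c$ to the top left and bottom left legs of $Z$. This does not touch the four other legs of $Z$, where $g$ is attached. So
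$$c*(Z\rho(g))=(c*Z)\rho(g),\qquad c*(\rho(g)Z)=\rho(g)(c*Z).$$
Hence $c*Z$ commutes with $\rho(g)$ whenever $Z$ does. Take $c=\F(v)$ and $Z=\F(u)\otimes1_1$, with $u\in I_g$. Then $c*Z=\F(vu)\otimes1_1$ by \eqref{eq:coprod}, so $vu\in I_g$.

For the last assertion, Lemma \ref{lem:W}(i) gives
$$W_{u*(zg)}=W_z\rho(g)\lambda(\widehat u)=W_z\lambda(\widehat u)\rho(g)=W_{(u*z)g}.\qedhere$$
\end{proof}

\begin{theorem}\label{thm:min2}
A nonzero $2$-box $x$ satisfies $\Sp(x)\Sp(\F(x))=\delta^2$ if and only if it is a bi-shift of a biprojection.
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(4). Put $g=\R(x^*)$ and $h=\R(\widehat x)$. Then $\tr(g)\tr(h)=\delta^2$ and
$$x=\F(h\widehat x)=\F(h)*(xg).$$
It remains to show that $g$ and $h$ are right shifts of a biprojection $B$ and of $\widetilde B$. Define
$$B=\R(\F(h)^*),\qquad C=\R(\widehat g),\qquad \beta=\tr(B)/\delta .$$
By Proposition \ref{prop:commute}, $\F(h)\in I_g$. Since $I_g$ is a left ideal, it contains $B=\F(h)^+\F(h)$. Taking $z=1$ in Lemma \ref{lem:ideal}, we get
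$$B*g=(B*1)g=\beta g .$$
Thus $\widehat B\,\widehat g=\beta\,\widehat g$, and multiplying on the right by $\widehat g^{\,+}$ gives $\widehat BC=\beta C$.

The support inequality of Theorem \ref{thm:up}, applied to $h$ and to $g$, gives
\begin{equation}\label{eq:count}
\tr(B)\geq\frac{\delta^2}{\tr(h)}=\tr(g),\qquad \tr(C)\geq\frac{\delta^2}{\tr(g)}=\tr(h).
\end{equation}
So $\tr(B)\tr(C)\geq\delta^2$. On the other hand, by the unitarity of $\F$ and Pythagoras' theorem,
$$\tr(B)=\|\widehat BC\|_2^2+\|\widehat B(1-C)\|_2^2=\tr(B)\,\frac{\tr(B)\tr(C)}{\delta^2}+\|\widehat B(1-C)\|_2^2 .$$
It follows that $\widehat B(1-C)=0$ and that both inequalities in \eqref{eq:count} are equalities. Hence $\F(B)=\widehat B^{\,*}=\beta C$, so $B$ is a biprojection with $\widetilde B=C$. The two trace conditions in \eqref{eq:shift} have just been proved, and the other two hold by the definitions of $C$ and $B$.

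(4)$\Rightarrow$(1). Let $x=\F(h)*(yg)\neq0$, where $g$ and $h$ are right shifts of $B$ and $\widetilde B$. By \eqref{eq:bip} and \eqref{eq:shift}, we have $\tr(g)\tr(\widetilde B)=\delta^2$ and $\widetilde B\,\widehat g=\widehat g$. So Proposition \ref{prop:commute} applies to the projections $g,\widetilde B$ and the unit vector $g/\|g\|_2$. Since $\widehat B$ is a multiple of $\widetilde B$, it shows that $B\in I_g$. Then $\F(h)=\F(h)B$ also lies in $I_g$, and Lemma \ref{lem:ideal} gives $x=(\F(h)*y)\,g$. We also have $\widehat x=h\,\widehat{yg}$. Therefore
$$\Sp(x)\Sp(\widehat x)\leq\tr(g)\tr(h)=\delta^2,$$
and equality holds by Theorem \ref{thm:up}.
\end{proof}

Theorems \ref{thm:min1} and \ref{thm:min2} together are Main Theorem \ref{main2}. The uniqueness theorem of \cite{JLW} needs no further work.

\begin{corollary}\label{cor:unique}
Let $g$ and $h$ be right shifts of a biprojection $B$ and of $\widetilde B$. The $2$-boxes $x$ with $\R(x^*)\leq g$ and $\R(\widehat x)\leq h$ form a space of dimension at most one.
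\end{corollary}

\begin{proof}
We have $\tr(g)\tr(h)=\delta^2$. If $x$ and $y$ are unit vectors in this space, then $E_x=E_y$ by Proposition \ref{prop:commute}. So $W_y=W_yE_x=\langle y,x\rangle W_x$ by Lemma \ref{lem:W}(ii).
\end{proof}

\begin{remark}
Suppose that $\PA_{2,+}$ is the algebra of functions on a finite group, and that $g$ is the indicator function of a set $S$. Then $u\in I_g$ says that $S$ is stable under left translation by the support of $u$. In the proof of Theorem \ref{thm:min2}, $B$ is the indicator function of the stabilizer of $S$, and the count shows that $S$ is a single coset.
\end{remark}

\section{Uncertainty principles for $n$-boxes}\label{sec:n}

Theorem \ref{thm:up} holds for every $n$, so it only remains to sum it around the box.

\begin{proof}[Proof of Main Theorem \ref{main3}]
By \eqref{eq:scale} we may assume $\|x\|_2=1$. Put $H_k=H(|\F^k(x)|^2)$. Theorem \ref{thm:up}, applied to $\F^{k+1}(x)$, gives
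$$H_k+H_{k+1}\geq2\log\delta\qquad(0\leq k\leq n-1).$$
Since $\F^n(x)=\overline x$, we have $H_n=H_0$. Adding these $n$ inequalities and using Lemma \ref{lem:jensen}, we obtain
$$n\log\delta\leq\sum_{k=0}^{n-1}H_k\leq\log\prod_{k=0}^{n-1}\Sp(\F^k(x)).\qedhere$$
\end{proof}

\end{document}
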